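\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
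\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypo}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for canonically symplectic operators]{Short proofs of the Hadamard formulas and the spectral index bound for canonically symplectic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard formulas, conjugate points, min-max principle, star graphs}

\begin{abstract}
Curran and Sukhtaiev obtained Hadamard-type formulas for the real eigenvalues of canonically symplectic operators with varying boundary conditions, and a lower bound for the number of positive eigenvalues of the linearised nonlinear Schr\"odinger operator on a compact star graph. We give short proofs of both theorems, under the same or weaker hypotheses. The Hadamard formulas are read off from one scalar function, obtained by inverting a bordered operator. The index bound follows from the intermediate value theorem applied to the eigenvalues of $L_-+sL_+^{-1}$, and its proof uses no Maslov index.
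\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hadamard-type formulas give the velocity of an eigenvalue when an operator and its boundary conditions vary. Latushkin and Sukhtaiev \cite{LS20} proved such formulas for self-adjoint extensions of a symmetric operator. Cox, Curran, Latushkin and Marangell \cite{CCLM23} proved them for the real eigenvalues of the linearised nonlinear Schr\"odinger (NLS) operator on an interval, and used them to count unstable eigenvalues. Curran and Sukhtaiev \cite{CS26} joined these two lines of work. They obtained abstract Hadamard formulas \cite[Theorems 3.10 and 4.2]{CS26} and deduced a spectral index theorem on star graphs \cite[Theorem 1.2]{CS26}. In this note we prove both results by shorter and more elementary arguments, which rely on no statement from these three papers. We describe the index theorem first.

\subsection{The motivating example}

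For $t>0$ let $\cG_t$ be the star graph obtained by gluing the intervals $[0,t\ell_i]$, $1\le i\le m$, at $0$, and put $\cG=\cG_1$. Fix $\alpha,\beta\in\R$ and $p>0$. At the central vertex we impose
\begin{equation}\label{delta}
f_1(0)=\dots=f_m(0)\eqqcolon f(0),\qquad \sum_{i=1}^m f_i'(0)=\alpha f(0).
\end{equation}
Let $\phi\not\equiv0$ be the profile of a standing wave of the NLS equation on $\cG$, that is, a real solution of
\begin{equation}\label{SWE}
\phi''+\beta\phi+|\phi|^{2p}\phi=0
\end{equation}
which satisfies \eqref{delta} and $\phi_i(\ell_i)=0$ for all $i$. We continue each $\phi_i$ a little beyond $\ell_i$ as a solution of \eqref{SWE}, so that $t$ may slightly exceed $1$ in what follows. Set
\[
V_-=-|\phi|^{2p}-\beta,\qquad V_+=-(2p+1)|\phi|^{2p}-\beta,\qquad V_{\pm,t}(x)=t^2V_\pm(tx).
\]
Let $\cA_t$ be the self-adjoint operator $-\partial_{xx}$ in $L^2(\cG)$, defined on the edgewise $H^2$ functions that vanish at the free vertices and satisfy \eqref{delta} with $t\alpha$ in place of $\alpha$. The linearisation about $\phi$, restricted to $\cG_t$ and rescaled to $\cG$, is
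\[
\cN_t+V_t=\begin{pmatrix}0&-\cA_t\\ \cA_t&0\end{pmatrix}+\begin{pmatrix}0&-V_{-,t}\\ V_{+,t}&0\end{pmatrix}.
\]
It has compact resolvent. We omit the subscript when $t=1$, and write $L_\pm=\cA+V_\pm$. Note that $L_-\phi=0$.

\begin{hypo}\label{hyp:NLS}
$\ker L_-=\spn\{\phi\}$ and $\ker L_+=\{0\}$.
\end{hypo}

Let $n_+(\cN+V)$ be the number of positive real eigenvalues of $\cN+V$, counted with geometric multiplicity. The numbers of conjugate points are
\[
p_c=\sum_{0<t<1}\dim\ker(\cA_t+V_{+,t}),\qquad q_c=\sum_{0<t<1}\dim\ker(\cA_t+V_{-,t}).
\]

\begin{theorem}[Curran--Sukhtaiev]\label{thm:index}
Assume Hypothesis \ref{hyp:NLS}. There is a $C^2$ function $t(\la)$, defined for real $\la$ near $0$, such that $t(0)=1$, $t'(0)=0$ and
\[
t(\la)^2\la\in\spec\big(\cN_{t(\la)}+V_{t(\la)}\big).
\]
If $t''(0)\ne0$, then
\begin{equation}\label{bound}
n_+(\cN+V)\ge|p_c-q_c-\fc|,\qquad\text{where}\quad
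\fc=\begin{cases}1,&t''(0)<0,\\ 0,&t''(0)>0.\end{cases}
\end{equation}
\end{theorem}

\begin{rem}
The proof also shows that the curve is locally unique, that $p_c-q_c-\fc$ is never negative, and that
\begin{equation}\label{concavity}
t''(0)=\frac{2}{\kappa}\,\langle L_+^{-1}\phi,\phi\rangle,\qquad \kappa\coloneqq\sum_{i=1}^m\ell_i\,\phi_i'(\ell_i)^2>0.
\end{equation}
The potentials are never differentiated. This is useful when $p<1$, since $t\mapsto V_t$ then need not be $C^2$.
\end{rem}

\subsection{Abstract results and discussion of the proofs}

In the abstract setting, the two copies of $\cA_t$ are replaced by self-adjoint extensions of a symmetric operator. The boundary conditions, trace maps and bounded potentials may all depend on $t$. Theorem \ref{thm:Hadamard} states that the eigenvalue curve through a geometrically simple real eigenvalue $\la_0$ of $\cN_{t_0}+V_{t_0}$ satisfies
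\[
\la'(t_0)=-\fm_{t_0}/\fm_{\la_0}\qquad\text{or}\qquad t'(\la_0)=-\fm_{\la_0}/\fm_{t_0},
\]
whenever the denominator is nonzero. The numbers $\fm_{t_0}$ and $\fm_{\la_0}$ are explicit, and they are the values of Maslov crossing forms.

Two proofs are given in \cite{CS26}. The first expands the resolvent, the Riesz projections and Kato's transformation operators. The second constructs isomorphisms between the moving operator domains and then performs a Lyapunov--Schmidt reduction. We instead treat the boundary condition as one more equation on the fixed maximal domain, and border the resulting operator by one row and one column. A single inversion then gives the conclusions of both approaches. Bordering is a standard form of the Schur complement method, also known as a Grushin problem \cite{SZ07}. From \cite{CS26} we take the idea of symmetrising by the involution $\tau$ and then applying Green's identity. In particular, Lemma \ref{lem:green} is a weak form of their resolvent difference formula.

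The proof of Theorem \ref{thm:index} in \cite{CS26} builds on the abstract theory. It computes a Maslov index around a rectangle in the $(\la,t)$-plane, with a further homotopy at a degenerate corner. Our proof is independent of the abstract theory and has three steps.
\begin{enumerate}
\item Shooting from the central vertex gives the curve and \eqref{concavity}. We apply the implicit function theorem to a normalised eigenpair, as in \cite{CR73}, but in finite dimensions. On an interval, the link between the concavity of the curve and the Vakhitov--Kolokolov criterion was found in \cite{CCLM23}.
\item Smale's monotonicity argument \cite{Sma65} shows that $p_c$ and $q_c$ are the Morse indices of $L_+$ and $L_-$.
\item As $s$ runs over $(0,\infty)$, at least $p_c-q_c-\fc$ eigenvalues of $L_-+sL_+^{-1}$ change sign. Each zero $s$ gives an eigenvalue $\sqrt s$ of $\cN+V$.
\end{enumerate}
After the first two steps, \eqref{bound} is an inequality of Jones--Grillakis type \cite{Jon88,Gri88}. More general inequalities of this type have been proved with Pontryagin's invariant subspace theorem \cite{CP10}, and with constrained indices and the Krein matrix \cite{KP12}. Following the eigenvalues of a self-adjoint pencil is also a known method: see Koll\'ar and Miller \cite{KM14}, who give its history and use it to prove index theorems in finite dimensions. Our third step is short because $L_+$ is invertible and $L_+\le L_-$, so that neither constrained operators nor Krein signatures are needed.

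Section \ref{sec:setup} contains the abstract set-up, and Section \ref{sec:Hadamard} proves the Hadamard formulas. Section \ref{sec:NLS}, which can be read on its own, is the entire proof of Theorem \ref{thm:index}.

\section{Set-up and a Green's identity for two boundary conditions}\label{sec:setup}

Let $\cH$ and $\fH$ be complex Hilbert spaces, with inner products linear in the first argument. Fix a closed, densely defined, symmetric operator $A$ in $\cH$ whose deficiency indices both equal $\dim\fH<\infty$. We give $\cH_+=\dom A^*$ the graph norm, and $\fH^2$ the symplectic form
\[
\omega\big((f_1,f_2),(g_1,g_2)\big)=\langle f_2,g_1\rangle-\langle f_1,g_2\rangle.
\]
A subspace is \emph{Lagrangian} if the form vanishes on it and it has half the dimension of the whole space.

\begin{hypo}\label{hyp:families}
For each $t$ in an open interval containing $t_0$ we are given:
\begin{enumerate}
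\item[(i)] a bounded surjection $\tr_t:\cH_+\to\fH^2$ with $\langle A^*u,v\rangle-\langle u,A^*v\rangle=\omega(\tr_tu,\tr_tv)$ for all $u,v\in\cH_+$;
\item[(ii)] orthogonal projections $P_t,Q_t$ in $\fH^2$ with Lagrangian ranges;
\item[(iii)] bounded self-adjoint operators $V_{\pm,t}$ in $\cH$.
\end{enumerate}
\end{hypo}

It is standard that $\ker\tr_t=\dom A$, and that the self-adjoint extensions of $A$ are exactly the restrictions of $A^*$ to preimages of Lagrangian subspaces under $\tr_t$ \cite[\S14.2]{Sch12}. Let $\cA_t$ and $\cB_t$ be the extensions given by $\ran P_t$ and $\ran Q_t$. In $\cH^2$ we consider
\[
\cN_t=\begin{pmatrix}0&-\cB_t\\ \cA_t&0\end{pmatrix},\qquad
V_t=\begin{pmatrix}0&-V_{-,t}\\ V_{+,t}&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\]
Put $\T_t=\tr_t\oplus\tr_t$, $\cP_t=P_t\oplus Q_t$ and $\Om=\omega\oplus(-\omega)$. Then $\cF_t=\ran\cP_t$ is Lagrangian in $(\fH^4,\Om)$, and the domain of $\cN_t$ is $\cD_t=\T_t^{-1}(\cF_t)$. We call the map $t\mapsto(V_t,\cP_t,\T_t)$ \emph{the data}. Its regularity is always understood in operator norm.

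For $\la\in\bbC$ define the bounded operator
\[
H_{\la,t}=\big(A^*\oplus(-A^*)\big)+\tau(V_t-\la):\cH_+^2\to\cH^2.
\]
Its restriction to $\cD_t$ is $\tau(\cN_t+V_t-\la)$, which is self-adjoint for real $\la$. Since $\tau$ and $\tau V_s$ are self-adjoint, Hypothesis \ref{hyp:families}(i) gives, for all $s$ and $t$,
\begin{equation}\label{green}
\langle H_{\la,s}\bu,\bv\rangle-\langle\bu,H_{\bar\la,s}\bv\rangle=\Om(\T_t\bu,\T_t\bv),\qquad\bu,\bv\in\cH_+^2.
\end{equation}

We encode the boundary condition by an operator with fixed codomain,
\[
B_t=(I-\cP_{t_0})(I-\cP_t)\T_t:\cH_+^2\to\cF_{t_0}^\perp.
\]
The map $B_{t_0}$ is onto. Moreover $\ker B_t=\cD_t$ whenever $\|\cP_t-\cP_{t_0}\|<1$. Indeed, if $B_t\bu=0$, then $a=(I-\cP_t)\T_t\bu$ satisfies $a=(\cP_{t_0}-\cP_t)a$, so $a=0$.

\begin{lemma}\label{lem:green}
Suppose that the data are differentiable at $t_0$, and define a bounded form on $\cH_+^2$ by
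\[
\fm(\bu,\bv)=\langle\tau\dot V_{t_0}\bu,\bv\rangle+\Om(\dot\cP_{t_0}\T_{t_0}\bu,\T_{t_0}\bv)+\Om(\T_{t_0}\bu,\dot\T_{t_0}\bv).
\]
Then for $\bu\in\cD_t$ and $\bv\in\cD_{t_0}$,
\begin{equation}\label{compare}
\langle H_{\la,t}\bu,\bv\rangle-\langle\bu,H_{\bar\la,t_0}\bv\rangle=(t-t_0)\,\fm(\bu,\bv)+o(t-t_0),
\end{equation}
uniformly in $\la$ and for $\bu,\bv$ in bounded subsets of $\cH_+^2$.
\end{lemma}

\begin{proof}
We have $\T_t\bu=\cP_t\T_t\bu$, and $\Om(\cP_{t_0}\T_t\bu,\T_{t_0}\bv)=0$ because $\cF_{t_0}$ is Lagrangian. Hence, by \eqref{green} with $s=t_0$, the left side of \eqref{compare} equals
\[
\langle\tau(V_t-V_{t_0})\bu,\bv\rangle+\Om\big((\cP_t-\cP_{t_0})\T_t\bu,\T_{t_0}\bv\big)+\Om\big(\T_t\bu,(\T_t-\T_{t_0})\bv\big).
\]
Expanding the three differences to first order gives the claim.
\end{proof}

\begin{rem}
We shall not need the resolvent expansion of \cite[Theorem 3.5(3)]{CS26}, but it follows from the lemma. If $\zeta_0\notin\spec(\cN_{t_0}+V_{t_0})$, then $(H_{\zeta,t},B_t):\cH_+^2\to\cH^2\oplus\cF_{t_0}^\perp$ is invertible at $(\zeta_0,t_0)$, hence nearby. So $R_t(\zeta)=(\cN_t+V_t-\zeta)^{-1}$ exists and is given by $\mathbf f\mapsto(H_{\zeta,t},B_t)^{-1}(\tau\mathbf f,0)$. As an operator into $\cH_+^2$ it is therefore continuous at $t_0$, uniformly in $\zeta$. Taking adjoints shows that $R_{t_0}(\bar\zeta)$ exists too. Now \eqref{compare}, with $\bu=R_t(\zeta)\mathbf f$ and $\bv=R_{t_0}(\bar\zeta)\mathbf g$, gives the expansion in the form
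\[
\big\langle\tau\big(R_t(\zeta)-R_{t_0}(\zeta)\big)\mathbf f,\mathbf g\big\rangle=-(t-t_0)\,\fm\big(R_{t_0}(\zeta)\mathbf f,R_{t_0}(\bar\zeta)\mathbf g\big)+o(t-t_0),
\]
uniformly for unit vectors $\mathbf f,\mathbf g$ and $\zeta$ near $\zeta_0$.
\end{rem}

\section{Hadamard formulas via a bordered operator}\label{sec:Hadamard}

In this section we add the following assumption to Hypothesis \ref{hyp:families}.

\begin{hypo}\label{hyp:simple}
The data are differentiable at $t_0$, the number $\la_0$ is real, and $\cN_{t_0}+V_{t_0}-\la_0$ is a Fredholm operator whose kernel is spanned by a unit vector $\bu_0$.
\end{hypo}

\begin{theorem}\label{thm:Hadamard}
Put $q=\T_{t_0}\bu_0$ and
\[
\fm_{t_0}=\langle\tau\dot V_{t_0}\bu_0,\bu_0\rangle+\Om\big((\dot P_{t_0}\oplus\dot Q_{t_0})q,q\big)+\Om(q,\dot\T_{t_0}\bu_0),\qquad
\fm_{\la_0}=-\langle\tau\bu_0,\bu_0\rangle.
\]
\begin{enumerate}
\item Suppose that $\fm_{\la_0}\ne0$, as is the case when $\la_0$ is algebraically simple. For $t$ near $t_0$, the operator $\cN_t+V_t$ has exactly one spectral point $\la(t)$ near $\la_0$. It is a real eigenvalue, and
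\[
\la'(t_0)=-\fm_{t_0}/\fm_{\la_0}.
\]
If the data are $C^k$ with $k\ge1$, then so is $\la(t)$.
\item Suppose that $\fm_{t_0}\ne0$ and that the data are $C^k$ with $k\ge1$. There is a $C^k$ function $t(\la)$, defined for real $\la$ near $\la_0$, such that $t(\la_0)=t_0$, $\la$ is an eigenvalue of $\cN_{t(\la)}+V_{t(\la)}$, and
\[
t'(\la_0)=-\fm_{\la_0}/\fm_{t_0}.
\]
\end{enumerate}
\end{theorem}

An isolated, algebraically simple eigenvalue has the Fredholm property, so part (1) contains the Hadamard formula of \cite[Theorem 3.10]{CS26}. Together with Lemma \ref{lem:crossing}, which identifies $\fm_{t_0}$ and $\fm_{\la_0}$ as crossing forms, the theorem also contains \cite[Theorem 4.2]{CS26}, where the data are assumed to be $C^2$.

\subsection{Reduction to one scalar equation}

Write $H_0=H_{\la_0,t_0}$. Its restriction to $\cD_{t_0}$ is self-adjoint and Fredholm, so
\begin{equation}\label{fredholm}
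\ker H_0\cap\cD_{t_0}=\bbC\bu_0,\qquad H_0(\cD_{t_0})=\bu_0^\perp.
\end{equation}

\begin{prop}\label{prop:nu}
There is a scalar function $\nu$, defined near $(\la_0,t_0)$ in $\bbC\times\R$, with the following properties.
\begin{enumerate}
\item[(a)] It is holomorphic in $\la$, and $\nu(\cdot,t)\to\nu(\cdot,t_0)$ uniformly as $t\to t_0$. It is $C^k$ if the data are.
\item[(b)] If $\nu(\la,t)=0$, then $\la$ is an eigenvalue of $\cN_t+V_t$. Otherwise $\la\notin\spec(\cN_t+V_t)$.
\item[(c)] $\nu(\bar\la,t)=\overline{\nu(\la,t)}$.
\item[(d)] $\nu(\la,t)=\fm_{\la_0}(\la-\la_0)+\fm_{t_0}(t-t_0)+o(|\la-\la_0|+|t-t_0|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the bounded operator
\[
G_{\la,t}:\cH_+^2\oplus\bbC\to\cH^2\oplus\cF_{t_0}^\perp\oplus\bbC,\qquad
G_{\la,t}(\bw,\nu)=\big(H_{\la,t}\bw-\nu\bu_0,\ B_t\bw,\ \langle\bw,\bu_0\rangle_{\cH^2}\big).
\]
By \eqref{fredholm}, $G_{\la_0,t_0}$ maps $\cD_{t_0}\oplus\bbC$ bijectively onto $\cH^2\oplus\{0\}\oplus\bbC$. Since $B_{t_0}$ is onto with kernel $\cD_{t_0}$, the operator $G_{\la,t}$ is invertible at $(\la_0,t_0)$, and hence nearby. Define $(\bw,\nu)=G_{\la,t}^{-1}(0,0,1)$, that is,
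\begin{equation}\label{bordered}
\bw\in\cD_t,\qquad H_{\la,t}\bw=\nu\bu_0,\qquad\langle\bw,\bu_0\rangle=1.
\end{equation}
Inversion is analytic and $G_{\la,t}$ is affine in $\la$. This gives (a), and shows that $\bw\to\bu_0$ in $\cH_+^2$ as $(\la,t)\to(\la_0,t_0)$.

(b) If $\nu=0$, then $\bw$ is an eigenvector. Let $\nu\ne0$. Any $\by\in\cD_t\cap\ker H_{\la,t}$ satisfies $(\by,0)=\langle\by,\bu_0\rangle(\bw,\nu)$, because $G_{\la,t}$ is injective, and so $\by=0$. Also $H_{\la,t}(\cD_t)+\bbC\bu_0=\cH^2$, because $G_{\la,t}$ is onto, and $\bu_0\in H_{\la,t}(\cD_t)$ by \eqref{bordered}. Thus $H_{\la,t}:\cD_t\to\cH^2$ is bijective.

(c) Apply \eqref{green} with $s=t$ to $\bw(\la,t)$ and $\bw(\bar\la,t)$. The left side is $\nu(\la,t)-\overline{\nu(\bar\la,t)}$, and the right side vanishes because both traces lie in $\cF_t$.

(d) With $\bu=\bw$ and $\bv=\bu_0$, formula \eqref{compare} reads
\[
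\nu+(\la-\la_0)\langle\tau\bw,\bu_0\rangle=(t-t_0)\,\fm(\bw,\bu_0)+o(t-t_0).
\]
It remains to use $\bw\to\bu_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hadamard}]
Let $\fm_{\la_0}\ne0$. By (d), $\nu(\cdot,t_0)$ has a simple zero at $\la_0$. By (a) and Rouch\'e's theorem, $\nu(\cdot,t)$ has exactly one zero $\la(t)$ near $\la_0$, and $\la(t)\to\la_0$ as $t\to t_0$. This zero is real by (c), and substituting it in (d) gives $\la'(t_0)$.

For $C^k$ data and real $\la$, the function $\nu$ is real-valued and $C^k$, with gradient $(\fm_{\la_0},\fm_{t_0})$ at $(\la_0,t_0)$. The implicit function theorem gives the regularity in (1) and the curve in (2), with its derivative. In each case (b) translates zeros of $\nu$ into spectrum.

Finally, if $\fm_{\la_0}=0$, then $\tau\bu_0\in H_0(\cD_{t_0})$ by \eqref{fredholm}. This means that $\bu_0\in\ran(\cN_{t_0}+V_{t_0}-\la_0)$, so $\la_0$ is not algebraically simple.
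\end{proof}

\subsection{Identification with crossing forms}

For real $\la$ put $\K_{\la,t}=\T_t(\ker H_{\la,t})$ and $\Upsilon_{\la,t}=\K_{\la,t}\oplus\cF_t$. We give $\fH^4\oplus\fH^4$ the form $\tilde\Om=\Om\oplus(-\Om)$. The vector $\bq=(q,q)$ lies both in $\Upsilon_{\la_0,t_0}$ and in the diagonal.

The \emph{crossing form} \cite{RS93} of a $C^1$ Lagrangian path $\Upsilon_s$ at $\bq\in\Upsilon_{s_0}$ is $\frac{d}{ds}\tilde\Om(\bq,\bq_s)|_{s=s_0}$, where $\bq_s\in\Upsilon_s$ is any $C^1$ curve through $\bq$. The choice of curve does not matter, since the derivatives at $s_0$ of two such curves differ by an element of $\Upsilon_{s_0}$.

The unique continuation hypothesis of \cite{CS26} says that $\ker H_0\cap(\dom A)^2=\{0\}$, and so it implies $q\ne0$. We need it only for the next lemma.

\begin{lemma}\label{lem:crossing}
Suppose that the data are $C^1$ and $q\ne0$. Then $\Upsilon_{\la,t}$ is a $C^1$ family of Lagrangian subspaces near $(\la_0,t_0)$. Its crossing forms at $\bq$ in the $t$ and $\la$ directions are $\fm_{t_0}$ and $\fm_{\la_0}$.
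\end{lemma}

\begin{proof}
By \eqref{green}, $\langle H_0\bu,\bu_0\rangle=\Om(\T_{t_0}\bu,q)$, which is nonzero for some $\bu\in\cH_+^2$. With \eqref{fredholm}, this shows that $H_0$ is onto. Its restriction to $\cD_{t_0}$ has index zero, so $\dim\ker H_0=\operatorname{codim}\cD_{t_0}=2\dim\fH$. By \eqref{fredholm} and $q\neq0$, the map $\T_{t_0}$ is injective on $\ker H_0$.

Let $E$ be a bounded right inverse of $H_0$, and put $S_{\la,t}=I+E(H_{\la,t}-H_0)$. Then $H_{\la,t}=H_0S_{\la,t}$. Hence $\K_{\la,t}=\T_tS_{\la,t}^{-1}\ker H_0$ is a $C^1$ family of subspaces of dimension $2\dim\fH$, and they are Lagrangian by \eqref{green}.

Put $\by=S_{\la,t}^{-1}\bu_0\in\ker H_{\la,t}$, so that $(\T_t\by,\cP_tq)\in\Upsilon_{\la,t}$. By \eqref{green}, $\Om(q,\T_{t_0}\by)=\langle\bu_0,(H_{\la,t}-H_0)\by\rangle$. Since also $\Om(\cP_tq,\cP_tq)=0$, we obtain
\[
\tilde\Om\big(\bq,(\T_t\by,\cP_tq)\big)=\langle\tau(V_t-V_{t_0}-\la+\la_0)\bu_0,\by\rangle+\Om\big((\cP_t-\cP_{t_0})q,\cP_tq\big)+\Om\big(q,(\T_t-\T_{t_0})\by\big).
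\]
The partial derivatives of the right side at $(\la_0,t_0)$ are $\fm_{t_0}$ and $\fm_{\la_0}$.
\end{proof}

\section{The index bound for linearised NLS on a star graph}\label{sec:NLS}

We return to the setting of Theorem \ref{thm:index}. Let $\fl_\pm=-\partial_{xx}+V_\pm$ denote the differential expressions, without boundary conditions. Undoing the rescaling, $t^2\la\in\spec(\cN_t+V_t)$ if and only if the system
\begin{equation}\label{system}
\fl_+u=\la v,\qquad\fl_-v=-\la u
\end{equation}
has a nonzero solution on $\cG_t$ whose components satisfy \eqref{delta} and vanish at the free vertices.

\begin{lemma}\label{lem:curve}
Near $(0,1)$, the real pairs $(\la,t)$ with $t^2\la\in\spec(\cN_t+V_t)$ form the graph of a $C^2$ function $t(\la)$. It satisfies $t(0)=1$, $t'(0)=0$ and \eqref{concavity}.
\end{lemma}

\begin{proof}
We have $\kappa>0$, since otherwise every $\phi_i$ would have zero Cauchy data at $\ell_i$. If $f$ is edgewise $C^2$ and satisfies \eqref{delta}, then integrating by parts twice on $\cG$ gives $\langle\fl_-f,\phi\rangle=\sum_if_i(\ell_i)\phi_i'(\ell_i)$. For such $f$ and $\theta\in\R$, therefore,
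\begin{equation}\label{key}
f_i(\ell_i)+\theta\,\ell_i\phi_i'(\ell_i)=0\ \text{ for all }i\qquad\Longrightarrow\qquad\langle\fl_-f,\phi\rangle=-\kappa\theta.
\end{equation}

Let $Z\cong\R^{2m}$ be the space of real Cauchy data at the central vertex of pairs $(u,v)$ satisfying \eqref{delta}, and let $z_0\in Z$ be the data of $(0,\phi)$. For $z\in Z$, solve \eqref{system} along the edges with data $z$, and set
\[
F(\la,t,z)=\big(u_i(t\ell_i),v_i(t\ell_i)\big)_{i=1}^m\in\R^{2m}.
\]
The potentials are continuous, so the solution is linear in $z$ and analytic in $\la$ with values in the edgewise $C^2$ functions. Hence $F$ is $C^2$. The pairs $(\la,t)$ in the lemma are those for which $F(\la,t,\cdot)$ has a nontrivial kernel. By Hypothesis \ref{hyp:NLS}, $\ker F(0,1,\cdot)=\R z_0$.

We solve $F=0$ for $(t,z)\in\R\times(z_0+z_0^\perp)$. The derivative in these variables at $(0,1,z_0)$ is
\[
\R\times z_0^\perp\ni(\theta,z)\longmapsto\big(u_i(\ell_i),\ v_i(\ell_i)+\theta\,\ell_i\phi_i'(\ell_i)\big)_{i=1}^m\in\R^{2m},
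\]
where $(u,v)$ has data $z$ and $\fl_+u=\fl_-v=0$. If the image vanishes, then \eqref{key} with $f=v$ gives $\theta=0$, and then $z\in\R z_0\cap z_0^\perp=\{0\}$. The derivative is thus invertible, and the implicit function theorem gives a locally unique $C^2$ solution $(t(\la),z(\la))$ through $(1,z_0)$. It accounts for all nearby pairs. Indeed, as $(\la,t)\to(0,1)$, unit vectors in $\ker F(\la,t,\cdot)$ can accumulate only in $\R z_0$, so suitable multiples of them lie in $z_0+z_0^\perp$ and tend to $z_0$.

Now let $(u,v)$ solve \eqref{system} with data $z(\la)$, and let dots denote $\la$-derivatives at $\la=0$, where $(u,v)=(0,\phi)$. These derivatives satisfy \eqref{delta}, and
\[
\fl_-\dot v=0,\qquad\fl_+\dot u=\phi,\qquad\fl_-\ddot v=-2\dot u.
\]
Differentiating $u_i(t(\la)\ell_i)=v_i(t(\la)\ell_i)=0$ gives
\[
\dot u_i(\ell_i)=0,\qquad\dot v_i(\ell_i)+t'(0)\,\ell_i\phi_i'(\ell_i)=0.
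\]
Hence $\dot u=L_+^{-1}\phi$, and $t'(0)=0$ by \eqref{key}. A second differentiation now gives $\ddot v_i(\ell_i)+t''(0)\,\ell_i\phi_i'(\ell_i)=0$. By \eqref{key} again, $\kappa\,t''(0)=2\langle L_+^{-1}\phi,\phi\rangle$.
\end{proof}

\begin{lemma}\label{lem:Morse}
Counted with multiplicity, $L_+$ has exactly $p_c$ negative eigenvalues and $L_-$ has exactly $q_c$.
\end{lemma}

\begin{proof}
Fix a sign. Let $\sigma_1(t)\le\sigma_2(t)\le\cdots$ be the eigenvalues of $\fl_\pm$ on $\cG_t$, with \eqref{delta} at the centre and Dirichlet conditions at the free vertices. Then $t^2\sigma_j(t)$ is the $j$th eigenvalue of $\cA_t+V_{\pm,t}$. We show that $\sigma_j$ is continuous, positive for small $t$, and strictly decreasing. It then has one zero in $(0,1)$ if $\sigma_j(1)<0$ and none otherwise, and summing over $j$ proves the lemma.

The quadratic form of $\cA_t+V_{\pm,t}$ is
\[
\fa_t[f]=\|f'\|^2+t\alpha|f(0)|^2+\langle V_{\pm,t}f,f\rangle.
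\]
It is defined for $0\le t\le1$ on the fixed space of continuous, edgewise $H^1$ functions vanishing at the free vertices. Since $|f(0)|^2\le2\|f\|\|f'\|$, there is a constant $C$ with $\fa_t[f]+C\|f\|^2\ge\frac12\|f\|_{H^1}^2$ for all $t$. As $V_\pm$ is uniformly continuous, the ratio of $\fa_t[f]+C\|f\|^2$ to $\fa_s[f]+C\|f\|^2$ therefore tends to $1$ as $t\to s$, uniformly in $f\ne0$. By the min-max principle, the eigenvalues of $\fa_t$ are continuous on $[0,1]$. They are positive at $t=0$, which gives the first two properties.

Let $s<t$. Extend the first $j$ eigenfunctions on $\cG_s$ by zero to $\cG_t$, and choose $f\ne0$ in their span orthogonal to the first $j-1$ eigenfunctions on $\cG_t$. The Rayleigh quotient of $f$ is at most $\sigma_j(s)$. It is also at least $\sigma_j(t)$, with equality only if $f$ is an eigenfunction on $\cG_t$. Equality is impossible, because $f$ vanishes on an interval of every edge. Hence $\sigma_j(t)<\sigma_j(s)$.
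\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Lemma \ref{lem:curve} provides the curve, so it remains to prove \eqref{bound}. By Lemma \ref{lem:Morse}, the $(q_c+1)$st eigenvalue of $L_-$ is zero. Since $L_+\le L_-$ and $L_+$ is invertible, the $(q_c+1)$st eigenvalue of $L_+$ is negative. Thus $p_c\ge q_c+1$, and the absolute value in \eqref{bound} can be dropped.

In the eigenvalue problem $L_+u=\la v$, $L_-v=-\la u$ we eliminate $u=\la L_+^{-1}v$, and obtain
\begin{equation}\label{pencil}
\dim\ker(\cN+V-\la)=\dim\ker(L_-+\la^2L_+^{-1}).
\end{equation}
For real $s$, the operator $L_-+sL_+^{-1}$ is a bounded self-adjoint perturbation of $L_-$. So it is bounded below with compact resolvent, and its eigenvalues $e_1(s)\le e_2(s)\le\cdots$ are continuous in $s$ by the min-max principle.

\emph{For small $s>0$, we have $e_j(s)>0$ whenever $j>q_c+\fc$.} If $\fc=1$, this holds because $e_{q_c+2}(0)>0$. If $\fc=0$, we use the first-order perturbation formula \cite[Chapter VII]{Kato} for the simple eigenvalue $e_{q_c+1}(0)=0$, whose eigenvector is $\phi$. Together with \eqref{concavity}, it gives
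\[
e_{q_c+1}'(0)=\frac{\langle L_+^{-1}\phi,\phi\rangle}{\|\phi\|^2}=\frac{\kappa\,t''(0)}{2\|\phi\|^2}>0.
\]

\emph{For large $s$, we have $e_j(s)<0$ whenever $j\le p_c$.} The negative spectral subspace of $L_+$ has dimension $p_c$ and lies in $\dom L_-$. The form of $L_+^{-1}$ is negative definite on this subspace, and hence so is the form of $L_-+sL_+^{-1}$ for large $s$. The claim follows from the min-max principle.

By the intermediate value theorem, each $e_j$ with $q_c+\fc<j\le p_c$ vanishes at some $s_j>0$. If $k$ of the numbers $s_j$ are equal to $s$, then \eqref{pencil} shows that $\sqrt s$ is an eigenvalue of $\cN+V$ of geometric multiplicity at least $k$. Therefore $n_+(\cN+V)\ge p_c-q_c-\fc$.
\end{proof}

\end{document}
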